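\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\Dc}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathbf i}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\\}

\begin{document}
\title[Optimal rates for additive functionals of fBm]{Optimal rates in the limit theorems for additive functionals of the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a fractional Brownian motion with Hurst parameter $H$. For $H\ge\frac13$, Jaramillo, Nourdin, Nualart and Peccati proved that $\int_0^tf(n^H(B_s-\lambda))ds$, compensated by the local time and rescaled, has a mixed Gaussian limit. We find the exact rate of this convergence in Wasserstein distance, jointly with $B$ and its local time, under the same hypotheses on $f$. The rate is $n^{-(1-H)/2}$ for $H\ge\frac12$, $n^{-(3H-1)/2}$ for $\frac13<H<\frac12$, and $(\log n)^{-1/2}$ for $H=\frac13$. After a further compensation by derivatives of the local time, we obtain the limit theorem and its exact rate for every $H\in(0,1)$.
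\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $B=\{B_t;t\ge0\}$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$ and local time $L_t(\lambda)$. For integrable $f$, the additive functional
\[
n^H\int_0^tf(n^H(B_s-\lambda))ds=\int_\R f(x)L_t(\lambda+n^{-H}x)dx
\]
converges to $L_t(\lambda)\int f$. The rescaled error has a mixed Gaussian limit, and our aim is to determine how fast this limit is reached.

For Brownian motion the limit theorem goes back to Papanicolaou, Stroock and Varadhan \cite{PSV}. The case $H>\frac13$, $\int f=0$ was treated in \cite{Je,HNX,NX}. Our starting point is the following result of Jaramillo, Nourdin, Nualart and Peccati.

\begin{Theorem}[{\cite[Theorem 1.3]{JNNP}}]\label{old}
Let $H\ge\frac13$. Put $(w,\ell_n)=(1,1)$ if $H>\frac13$, and $(w,\ell_n)=(2,(\log n)^{-1/2})$ if $H=\frac13$. If $f:\R\to\R^d$ satisfies $\int|f(x)|(1+|x|^w)dx<\infty$, then
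\[
\ell_nn^{\frac{1+H}2}\Big(\int_0^tf(n^H(B_s-\lambda))ds-n^{-H}L_t(\lambda)\int_\R f(x)dx\Big)\stackrel{f.d.d.}{\longrightarrow}\Sigma^{1/2}\wt W_{L_t(\lambda)},
\]
where $\Sigma$ is a deterministic matrix and $\wt W$ is a $d$-dimensional Brownian motion independent of $B$.
\end{Theorem}

Hong, Liu and Xu \cite{HLX} obtained functional convergence for a class of self-similar Gaussian processes, and reached $H\ge\frac15$ when $\int xf(x)dx=0$. Hong \cite{Ho} treated smaller $H$ for Schwartz functions with more vanishing moments. None of these results estimates the distance to the limit law. For Brownian motion, strong approximations with a polynomial gain are given in \cite{CCFR}; we are not aware of any rate for $H\ne\frac12$. The general bounds of Nourdin, Nualart and Peccati \cite{NNP} for mixed Gaussian limits use the Malliavin derivative of the conditional variance. Here that derivative involves the spatial derivative of the local time, which is not available for $H\ge\frac13$.

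\subsection{Main results}
Let $n\ge2$ be real, fix $\lambda\in\R$, and set
\[
\ep=n^{-H},\qquad\alpha=\frac{1-H}{2H},\qquad\kappa=\lceil\alpha\rceil .
\]
We call $H$ \emph{critical} if $\alpha$ is an integer, that is, if $H\in\{\frac13,\frac15,\dots\}$. Let $\ell_n=(\log n)^{-1/2}$ if $H$ is critical, and $\ell_n=1$ otherwise. Denote by $\Xi_w$ the set of $\R^d$-valued measures $f$ with $\int(1+|x|^w)|f|(dx)<\infty$; functions are identified with measures. Write $m_k=\int x^kf(dx)$.

The derivatives $L^{(k)}_t(\lambda)=\partial_\lambda^kL_t(\lambda)$ exist for $0\le k<\alpha$. We study
\begin{equation}\label{Zn}
Z_n(t)=\ell_n\ep^{-\alpha}\int_\R\Big(L_t(\lambda+\ep x)-\sum_{0\le k<\alpha}\frac{(\ep x)^k}{k!}L_t^{(k)}(\lambda)\Big)f(dx).
\end{equation}
For $H\ge\frac13$ and a function $f$, this is the process in Theorem \ref{old}. Put
\[
F(\xi)=\int_\R\Big(e^{\ii\xi x}-\sum_{0\le k<\alpha}\frac{(\ii\xi x)^k}{k!}\Big)f(dx),\qquad c_H=\int_\R e^{-|u|^{2H}/2}du,
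\]
and
\[
\Sigma=\frac{c_H}{2\pi}\int_\R F(\xi)F(\xi)^*\frac{d\xi}{|\xi|^{1/H}}\quad\text{($H$ not critical)},\qquad
\Sigma=\frac{Hc_H}{\pi(\alpha!)^2}\,m_\alpha m_\alpha^T\quad\text{($H$ critical)}.
\]
The integral converges for $f\in\Xi_\kappa$, since then $|F(\xi)|\le C(|\xi|^\kappa\wedge|\xi|^{\kappa-1})$. The limit process is $Z(t)=\Sigma^{1/2}\wt W_{L_t(\lambda)}$.

Fix $0=t_0<\dots<t_Q=T$. Let $\mathbf Z_n$ and $\mathbf Z$ be the vectors of increments of $Z_n$ and $Z$ over the intervals $J^i=[t_{i-1},t_i]$. Let $\mathbf B=(B_{t_i})_i$ and $\rho=(\rho_i)_i$, where $\rho_i=(L_{t_i}(\lambda)-L_{t_{i-1}}(\lambda))^{1/2}$. For $\nu\ge0$ define
\[
\Dc_\nu(n)=\sup_h\big|\E h(\mathbf Z_n,\rho,\mathbf B)-\E h(\mathbf Z,\rho,\mathbf B)\big|.
\]
The supremum is over Borel functions $h(z,b)$, with $z$ standing for the first two arguments, such that
\[
h(0,b)=0,\qquad|h(z,b)-h(z',b)|\le(1+|z|+|z'|)^\nu|z-z'|.
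\]
Thus $\Dc_0(n)$ dominates the Wasserstein distance between $\mathbf Z_n$ and $\mathbf Z$, and the $\Dc_\nu(n)$ control all moments. Finally, with $k$ running over the positive integers, set
\[
\delta_n=\begin{cases}
n^{-(1-H)/2}&\text{if }\frac12\le H<1,\\
n^{-((2k+1)H-1)/2}&\text{if }\frac1{2k+1}<H<\frac1{2k-1}\wedge\frac12,\\
(\log n)^{-1/2}&\text{if }H=\frac1{2k+1}.
\end{cases}
\]
Equivalently, $\delta_n=\ell_n\ep^{\alpha\wedge(\kappa-\alpha)}$.

\begin{Theorem}\label{upper}
Let $H\in(0,1)$, $\lambda\in\R$ and $f\in\Xi_{\lfloor\alpha\rfloor+1}$. For every $\nu\ge0$ there is a constant $C$, independent of $n$, such that
\[
\Dc_\nu(n)\le C\delta_n .
\]
Moreover, $Z_n$ converges stably to $Z$ in $C([0,\infty);\R^d)$.
\end{Theorem}

For $H\ge\frac13$ the moment hypothesis is exactly that of Theorem \ref{old}. The next result shows that the rate is optimal for every $H$ and every $\lambda$.

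\begin{Theorem}\label{lower}
Let $f\in\Xi_{\lfloor\alpha\rfloor+1}$. Suppose that $m_\kappa\ne0$ if $H\le\frac12$, and that $\int|x|^{2\alpha}f(dx)\neq0$ if $H>\frac12$. Then, for every $\lambda$ and every choice of times,
\[
\liminf_{n\to\infty}\Dc_0(n)/\delta_n>0 .
\]
For fixed $t>0$, the same holds for the Wasserstein distance between $Z_n(t)$ and $Z(t)$ in each of the following cases: $H>\frac12$ and $\lambda=0$; $\frac13\le H\le\frac12$ and $\lambda\ne0$; $H<\frac13$ and $|\lambda|$ large enough.
\end{Theorem}

\begin{Remark}
The rate $\ep^\alpha$ is the Berry--Esseen rate for $n^{1-H}$ summands. The rate $\ell_n\ep^{\kappa-\alpha}$ is the size of the first Taylor term omitted from \eqref{Zn}. For $\lambda\ne0$ the law of $Z(t)$ has an atom, which is why we use the Wasserstein distance rather than the Kolmogorov distance. The rates concern finite-dimensional laws; we do not address the optimal rate on path space.
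\end{Remark}

The proof reveals $B$ scale by scale, instead of in time as in \cite{JNNP}. The representation of $B$ that we use is of the micropulse type \cite{CM}, and the resulting martingales resemble those of multiplicative chaos \cite{Ka}. We replace the fine scales by a Gaussian vector, in the spirit of \cite{Bo,NNP}. Its variance involves the local time and is not adapted. We control the resulting error by a local modification of the noise, an idea related to \cite{Ch}. Since the local time can be small or zero, the estimates must be normalized by the local time itself.

Section \ref{prelim} introduces the decomposition and states these estimates. Theorems \ref{upper} and \ref{lower} are proved in Sections \ref{secupper} and \ref{seclower}, and the estimates are proved in Section \ref{tech}.

\section{Preliminaries}\label{prelim}
\subsection{Local times and notation}
Let $p_v$ be the centered Gaussian density with variance $v$. For $0\le k<\alpha$, the variable $L_t^{(k)}(y)$ is the $L^2(\Omega)$ limit of $\partial_y^k\int_0^tp_v(B_s-y)ds$ as $v\to0$, and it is $L^2$-continuous in $t$; see \cite[Section 5]{JNP}. We write $L_J(y)$ and $Z_n(J)$ for increments over an interval $J\subset[0,T]$.

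Constants $c,C>0$ never depend on $n$, $h$, the scale, a variable level $y$ or a variable interval $J$. We write
\[
U\preceq V\quad\text{if }|U|\le\zeta V\text{ for some $\zeta$ with }\|\zeta\|_{L^q(\Omega)}\le C_q\text{ for all }q<\infty .
\]
By the H\"older and Minkowski inequalities, this relation is preserved by products, and by sums and integrals against deterministic weights. For $U,U'\ge0$ and $r>0$, distinguishing whether $\sqrt U\ge r$ gives
\begin{equation}\label{sqrt}
U-U'\preceq r(\sqrt U+r)\iff\sqrt U-\sqrt{U'}\preceq r .
\end{equation}

\subsection{Decomposition into scales}
Let $W$ be a white noise on $\R\times(0,\infty)\times[0,1]$, with coordinates $(x,a,\tau)$. Take a nonzero $\phi\in C_c^\infty((0,1))$ with $\phi\ge0$, and put
\[
B_t=\int\Big(\phi\Big(\frac{t-x}a\Big)-\phi\Big(\frac{-x}a\Big)\Big)a^{H-1}dW .
\]
By scaling, $\E(B_t-B_s)^2=c|t-s|^{2H}$, and $c$ is finite because $\int_0^\infty a^{2H-1}(1\wedge a^{-2})da<\infty$. We normalize $\phi$ so that $c=1$, and work with this version of $B$.

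For $j\in\mathbb Z$ let $a_j=T2^{-j}$ and $r_j=a_j^H$, so that $a_j=r_j^{1+2\alpha}$. \emph{Band $j$} is the region $\{a_{j+1}<a\le a_j\}$. Let $X_s^{j,\tau}$ be the integral of $\phi((s-x)/a)a^{H-1}$ against $W$ over the part of band $j$ with third coordinate at most $\tau$, and let $X^j=X^{j,1}$. The processes $X^j$ are independent and stationary. Their covariances $k_j(u)=2^{-2jH}k_0(2^ju)$ are smooth, nonnegative, and vanish for $|u|\ge a_j$.

For $\sigma=j+\tau$, with $j\ge0$ and $\tau\in[0,1]$, define
\[
B^\sigma=B-\sum_{l\ge j}X^l+X^{j,\tau},\qquad K_\sigma=(1-\tau)k_j+\sum_{l>j}k_l,\qquad v_\sigma=K_\sigma(0).
\]
Then $v_\sigma\asymp r_j^2$, and $K_\sigma(u)\ge cr_j^2$ for $|u|\le ca_j$. The increment $B^\sigma_{s+u}-B_s^\sigma$ has the law of a centered Gaussian variable $N_{\sigma,u}$ with variance $|u|^{2H}-2v_\sigma+2K_\sigma(u)$.

Let $\G_j$ be generated by the noise outside $\{x>0,\ a\le a_j\}$. If $s\ge a_j$, then $B_s^j$ is $\G_j$-measurable and the variables $X^{l,\tau}_s$, $l\ge j$, are independent of $\G_j$. For $J=[t',t'']$ we use the shortened intervals
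\[
J_j=[t'+2a_j,\,t''-2a_j],
\]
which are empty for $j\le0$. In particular,
\begin{equation}\label{condL}
\E[L_{J_j}(y)\mid\G_j]=\int_{J_j}p_{v_j}(B_s^j-y)ds,
\end{equation}
and the same formula holds for the derivatives in $y$.

\subsection{Self-normalized estimates}
\begin{Proposition}\label{key}
Let $0<\beta\le\alpha$ and $\beta<1$. The following hold uniformly in $J\subset[0,T]$, $y,y'\in\R$ and $j\ge0$.

{\rm(a)} $\sqrt{L_J(y)}\preceq|J|^{H\beta}$ and $\sqrt{L_J(y)}-\sqrt{L_J(y')}\preceq|y-y'|^\beta$.

{\rm(b)} If $\sigma\in[j,j+1]$, $v\in[\frac12v_{j+1},v_j]$, $|u|\le a_j$, $|y-y'|\le r_j$ and $\|\vartheta\|_\infty+r_j\|\vartheta'\|_\infty\le1$, then
\[
\int_{J_j}p_v(B_s^\sigma-y')\vartheta(B^\sigma_{s+u})ds-L_J(y)\int_\R p_v(x-y')\E\vartheta(x+N_{\sigma,u})dx\preceq r_j^\beta\big(\sqrt{L_J(y)}+r_j^\beta\big).
\]

{\rm(c)} Let $\eta_s\ge0$ be a step process with deterministic steps. If $\eta$ is a function of the noise in band $j$, is independent of $\G_j$, and satisfies $\eta_s\preceq1$, then $\int_J\eta_s\,dL_s(y)\preceq L_J(y)+r_j^{2\beta}$.
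\end{Proposition}

\section{Proof of Theorem \ref{upper}}\label{secupper}
Write $\delta=\delta_n$. We take $\beta=\alpha\wedge\frac12$ if $\alpha\le1$, and $\beta\in(\kappa-\alpha,1)$ if $\alpha>1$. In all cases $2\beta\le\kappa$ and $\ep^\beta\le C\delta$. If $H<\frac12$, then also $\kappa-\alpha<\beta<\alpha$.

If $e\cdot F\equiv0$ for some $e\in\R^d$, then $e\cdot f$ is concentrated at the origin, so $e\cdot Z_n=0$ and $\Sigma e=0$. After a projection we may assume that this happens only for $e=0$.

\step{Step I. Deterministic estimates}
Define
\[
g_v(y)=\ell_n\ep^{-\alpha}\int_\R\Big(p_v(y-\lambda-\ep x)-\sum_{k<\alpha}\frac{(\ep x)^k}{k!}\partial_\lambda^kp_v(y-\lambda)\Big)f(dx).
\]
Its Fourier transform is $\hat g(\xi)e^{-v\xi^2/2}$, where $\hat g(\xi)=\ell_n\ep^{-\alpha}e^{\ii\lambda\xi}F(\ep\xi)$. The covariance carried by the scales finer than $\sigma$ will be
\[
\Sigma_\sigma=\frac1{2\pi}\int_\R\hat g\hat g^*\,\mathfrak m_\sigma\,d\xi,\qquad\mathfrak m_\sigma(\xi)=\int_\R\big(1-e^{-\xi^2K_\sigma(u)}\big)e^{-\xi^2|u|^{2H}/2}du .
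\]
This matrix is positive definite and decreases to $0$ as $\sigma\to\infty$. For $\sigma\in(j,j+1)$, Plancherel's identity and the value of the variance of $N_{\sigma,u}$ give
\begin{equation}\label{Pi}
\Pi_\sigma:=-\partial_\sigma\Sigma_\sigma=\int_\R k_j(u)\int_\R g'_{v_\sigma}(x)\,\E g'_{v_\sigma}(x+N_{\sigma,u})^Tdx\,du .
\end{equation}
The bounds on $K_\sigma$, which imply $K_0(u)+\frac12|u|^{2H}\ge c(1+|u|^{2H})$, yield
\begin{equation}\label{mult}
\mathfrak m_\sigma(\xi)\asymp(r_j^{3+2\alpha}\xi^2)\wedge|\xi|^{-1/H},\qquad
0\le c_H|\xi|^{-1/H}-\mathfrak m_0(\xi)\le C|\xi|^{-1/H}e^{-c\xi^2}.
\end{equation}
We claim that
\begin{equation}\label{Sig0}
|\Sigma_0-\Sigma|\le C\delta^2,\qquad\text{and hence}\qquad|\Sigma_0^{1/2}-\Sigma^{1/2}|\le C\delta .
\end{equation}
If $H$ is not critical, then $\Sigma=\frac{c_H}{2\pi}\int\hat g\hat g^*|\xi|^{-1/H}d\xi$, so the claim follows from \eqref{mult} and $|\hat g(\xi)|\le C\ell_n\ep^{\kappa-\alpha}|\xi|^\kappa$. If $H$ is critical, the same two bounds give
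\[
\Sigma_0=\frac{c_H\ell_n^2}{2\pi}\int_{|\xi|\ge\ep}FF^*|\xi|^{-1/H}d\xi+O(\ell_n^2).
\]
The claim then follows from the expansion, valid since $f\in\Xi_{\alpha+1}$,
\begin{equation}\label{Fcrit}
F(\xi)=m_\alpha(\ii\xi)^\alpha/\alpha!+O(|\xi|^{\alpha+1}).
\end{equation}

Put $\vartheta_\sigma=\Sigma_\sigma^{-1/2}g'_{v_\sigma}$. We measure the size of scale $j$ by
\begin{align*}
A_j(\gamma)&=r_j^{1+\alpha}\sup_{v_{j+1}/2\le v\le v_j}\int_\R|g_v'(y)|(r_j+|y-\lambda|)^\gamma dy,\\
\wt A_j&=r_j^{2+\alpha}\sup_{j\le\sigma\le j+1}\big(\|\vartheta_\sigma\|_\infty+r_j\|\vartheta_\sigma'\|_\infty\big).
\end{align*}
Let $0\le\gamma\le\kappa$ and $z=\ep|x|/r_j$. If $z\le1$, Taylor's formula shows that the point $x$ contributes at most $C\ell_n(r_j/\ep)^\alpha r_j^\gamma z^\kappa$ to $A_j(\gamma)$. If $z>1$, estimating each term separately gives the same bound with $z^{\gamma\vee(\kappa-1)}$ in place of $z^\kappa$. Therefore
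\begin{equation}\label{A}
A_j(\gamma)\le C\ell_n\begin{cases}(\ep/r_j)^{\kappa-\alpha}\,r_j^\gamma&\text{if }r_j\ge\ep,\\(r_j/\ep)^{\alpha-\kappa+1}\,\ep^\gamma&\text{if }r_j<\ep.\end{cases}
\end{equation}
In particular $\sum_{j\ge0}A_j(0)^2\le C$.

For each unit vector $e$ we have $\int|e\cdot\Sigma_\sigma^{-1/2}\hat g|^2\mathfrak m_\sigma d\xi=2\pi$. Also, by \eqref{mult},
\[
\int_\R\xi^2(1+r_j|\xi|)^2e^{-v_\sigma\xi^2}\mathfrak m_\sigma(\xi)^{-1}d\xi\le Cr_j^{-4-2\alpha}.
\]
Fourier inversion and the Cauchy--Schwarz inequality thus give $\wt A_j\le C$ for all $j$. For $r_j\ge\ep$ we have the better bounds
\begin{equation}\label{At}
\wt A_j\le CA_j(0)\quad\text{($H$ not critical)},\qquad\wt A_j\le C\big(1+\log(r_j/\ep)\big)^{-1/2}\quad\text{($H$ critical)}.
\end{equation}
Indeed, \eqref{mult} and a change of variables give
\[
\Sigma_\sigma\ge c\ell_n^2\int_\R FF^*\Big(\big((r_j/\ep)^{3+2\alpha}\xi^2\big)\wedge|\xi|^{-1/H}\Big)d\xi\ge c\ell_n^2\,\mathrm{Id}.
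\]
Together with $g_v'=p_{v/2}*g'_{v/2}$, this proves the first bound. In the critical case, integrating \eqref{Fcrit} over $\ep/r_j\le|\xi|\le1$ gives $\Sigma_\sigma\ge\ell_n^2(c\log(r_j/\ep)m_\alpha m_\alpha^T-C\,\mathrm{Id})$. A convex combination of the two lower bounds yields $\Sigma_\sigma\ge c\ell_n^2(\mathrm{Id}+\log(r_j/\ep)m_\alpha m_\alpha^T)$. Hence
\[
|\Sigma_\sigma^{-1/2}\hat g(\xi)|\le C\big(1+\log(r_j/\ep)\big)^{-1/2}|\xi|^\alpha+C\ep|\xi|^{\alpha+1},
\]
and Fourier inversion proves the second bound.

\step{Step II. A martingale in the scale parameter}
For $J\subset[0,T]$ and $\sigma\in[j,j+1)$, let
\[
M_\sigma(J)=\int_{J_j}g_{v_\sigma}(B_s^\sigma)ds .
\]
Then $M_0(J)=0$. By \eqref{condL}, $M_j(J)=\E[Z_n(J_j)\mid\G_j]$, which tends to $Z_n(J)$ in $L^1$. Since $\|g_v\|_\infty\le\|g_v'\|_{L^1}$, the jump at $\sigma=j+1$ satisfies
\begin{equation}\label{jump}
\Big|\int_{J_{j+1}\setminus J_j}g_{v_{j+1}}(B_s^{j+1})ds\Big|\le CA_j(0)r_j^\alpha .
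\end{equation}
Between integers, It\^o's formula and the heat equation give $dg_{v_\sigma}(B_s^\sigma)=g'_{v_\sigma}(B_s^\sigma)\,d_\tau X_s^{j,\tau}$. So $M_\sigma(J)$ is a martingale there, and its bracket has density
\begin{align}
\Gamma_\sigma(J)&=\int_{J_j}\int_{J_j}k_j(s'-s)g'_{v_\sigma}(B_s^\sigma)g'_{v_\sigma}(B_{s'}^\sigma)^Tds\,ds'\notag\\
&=\int_\R k_j(u)\int_\R g'_{v_\sigma/2}(y)\int_{J_j}\mathbf 1_{\{s+u\in J_j\}}p_{v_\sigma/2}(B_s^\sigma-y)g'_{v_\sigma}(B^\sigma_{s+u})^Tds\,dy\,du.\label{Gamma}
\end{align}
Note that $\int k_j\le Cr_j^{3+2\alpha}$ and $\|g'_{v_\sigma}\|_\infty\le CA_j(0)r_j^{-2-\alpha}$. Only scales with $a_j\le|J|$ contribute, so Proposition \ref{key}(a) and (b), with $\vartheta=1$, give $\Gamma_\sigma(J)\preceq A_j(0)^2|J|^{2H\beta}$. The Burkholder--Davis--Gundy inequality and \eqref{jump} now yield
\begin{equation}\label{mom}
M_\sigma(J)\preceq|J|^{H\beta},\qquad Z_n(J)\preceq|J|^{H\beta}.
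\end{equation}
By Kolmogorov's criterion, the continuous versions of the $Z_n$ are tight. Since the times $t_i$ are arbitrary, stable functional convergence will follow from the bound on $\Dc_0(n)$.

\step{Step III. Interpolation}
Let $\bar\rho_i=(\rho_i^2+\delta^2)^{1/2}$ and $M_\sigma=(M_\sigma(J^i))_i$. Let $G_1,\dots,G_Q$ be independent standard Gaussian vectors in $\R^d$. For an admissible $h$ set
\[
\Psi_\sigma(x)=\E_G\,h\big(x+(\bar\rho_i\Sigma_\sigma^{1/2}G_i)_i,\ \bar\rho,\ \mathbf B\big),
\]
where $\E_G$ integrates over the $G_i$ only. As $j\to\infty$, $\E\Psi_j(M_j)$ tends to $\E h(\mathbf Z_n,\bar\rho,\mathbf B)$, which is within $C\delta$ of $\E h(\mathbf Z_n,\rho,\mathbf B)$. By \eqref{Sig0}, $\E\Psi_0(M_0)$ is within $C\delta$ of $\E h(\mathbf Z,\rho,\mathbf B)$. It remains to bound the total variation of $\sigma\mapsto\E\Psi_\sigma(M_\sigma)$. By \eqref{jump} and \eqref{mom}, its jumps contribute at most $C\sum_jA_j(0)r_j^\alpha$.

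Fix $j$ and let $\sigma=j+\tau$. Enlarge the filtration of $(X^{j,\tau})_\tau$ by the total noise $W(\cdot\times[0,1])$, which determines $B$, $B^j$ and $X^j$. In this filtration $\Psi_\sigma$ is known from the start, and $X^{j,\tau}$ is a Brownian bridge. Its brackets are unchanged and its drift is $Y/(1-\tau)$, where $Y=X^j-X^{j,\tau}$. The brackets between different intervals vanish, because the $J_j^i$ are more than $a_j$ apart. It\^o's formula gives
\begin{align}
\frac d{d\sigma}\E\Psi_\sigma(M_\sigma)&=\frac12\sum_i\E\Big[\nabla_i^2\Psi_\sigma(M_\sigma):\big(\Gamma_\sigma(J^i)-\bar\rho_i^2\Pi_\sigma\big)\Big]\notag\\
&\quad+\frac1{1-\tau}\sum_i\E\Big[\nabla_i\Psi_\sigma(M_\sigma)\cdot\int_{J^i_j}g'_{v_\sigma}(B_s^\sigma)Y_s\,ds\Big],\label{Ito}
\end{align}
where $\nabla_i$ is the gradient in the $i$-th block of $x$.

\step{Step IV. The two error terms}
Put $\Theta=(1+|M_\sigma|+|\bar\rho|)^\nu$, so that $\Theta\preceq1$.

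\smallskip\noindent\emph{The first term of \eqref{Ito}.} Gaussian integration by parts gives, for any matrix $U$,
\[
|\nabla_i^2\Psi_\sigma(M_\sigma):U|\le C\Theta\,|U\Sigma_\sigma^{-1/2}|/\bar\rho_i .
\]
Multiply \eqref{Gamma} on the right by $\Sigma_\sigma^{-1/2}$, and apply Proposition \ref{key}(b) to the components of $\vartheta=r_j^{2+\alpha}\vartheta_\sigma/\wt A_j$, with $y'=y$. Removing the indicator changes the integral in $s$ by at most $Ca_j/r_j\le Cr_j^{2\beta}$. By Proposition \ref{key}(a) and \eqref{sqrt}, we may then replace $L_{J^i}(y)$ by $\rho_i^2$. The total error in the integral in $s$ is
\[
\preceq(r_j+|y-\lambda|)^\beta\rho_i+(r_j+|y-\lambda|)^{2\beta}.
\]
Integrating in $y$ and $u$ and comparing with \eqref{Pi}, we get
\[
\big(\Gamma_\sigma(J^i)-\rho_i^2\Pi_\sigma\big)\Sigma_\sigma^{-1/2}\preceq\wt A_j\big(A_j(\beta)\rho_i+A_j(2\beta)\big),\qquad|\Pi_\sigma\Sigma_\sigma^{-1/2}|\le C\wt A_jA_j(0).
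\]
Now $\bar\rho_i\ge\rho_i\vee\delta$ and $A_j(\beta)\le\delta A_j(0)+\delta^{-1}A_j(2\beta)$. So the first term of \eqref{Ito} is at most $C\wt A_j(\delta A_j(0)+\delta^{-1}A_j(2\beta))$ in absolute value.

\smallskip\noindent\emph{The second term of \eqref{Ito}.} Cut $J_j^i$ into intervals $I$ along the grid $a_j\mathbb Z$. Let $I^*$ be the $a_j$-neighborhood of $I$, which lies in the interior of $J^i$. Put
\[
z_I=\int_Ig'_{v_\sigma}(B_s^\sigma)Y_s\,ds,\qquad\eta_I=\frac1{a_jr_j\sqrt{1-\tau}}\int_I|Y_s|\,ds .
\]
Then $\eta_I\preceq1$ and $|\Sigma_\sigma^{-1/2}z_I|\le\wt A_jr_j^\alpha\sqrt{1-\tau}\,\eta_I$.

Change the sign of $W$ on $(\inf I-a_j,\sup I)\times(a_{j+1},a_j]\times(\tau,1]$. This involution preserves the law of $W$, turns $z_I$ into $-z_I$, and alters $B$ only on $I^*$. It fixes $M_\sigma$, $\mathbf B$ and every $\bar\rho_{i'}$ with $i'\ne i$. Denote transformed quantities by a prime. By symmetry,
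\[
\E[\nabla_i\Psi_\sigma(M_\sigma)\cdot z_I]=\E\big[\mathbf 1_{\{\bar\rho_i'<\bar\rho_i\}}\big(\nabla_i\Psi_\sigma(M_\sigma)-\nabla_i\Psi_\sigma'(M_\sigma)\big)\cdot z_I\big].
\]
We have $\nabla_i\Psi_\sigma(M_\sigma)=\Sigma_\sigma^{-1/2}\chi(\bar\rho_i)/\bar\rho_i$, where $\chi=\E_G[h(\cdots)G_i]$ is viewed as a function of $\bar\rho_i$ alone. This function vanishes at $0$ and is $C\Theta$-Lipschitz on $[0,\bar\rho_i]$. On the event $\{\bar\rho_i'<\bar\rho_i\}$ it follows that
\[
\Big|\frac{\chi(\bar\rho_i)}{\bar\rho_i}-\frac{\chi(\bar\rho_i')}{\bar\rho_i'}\Big|\le C\Theta\,\frac{\bar\rho_i^2-\bar\rho_i'^2}{\bar\rho_i^2}\le C\Theta\,\frac{L_{I^*}(\lambda)}{\bar\rho_i^2}.
\]
Thus the second term of \eqref{Ito} is at most $C(1-\tau)^{-1/2}\wt A_jr_j^\alpha S_j$ in absolute value, where
\[
S_j=\sup_{i,\tau}\Big\|\bar\rho_i^{-2}\sum_I\eta_IL_{I^*}(\lambda)\Big\|_{L^2(\Omega)}.
\]
For every $q\ge2$,
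\begin{equation}\label{S}
S_j\le C_q2^{j/q}\qquad\text{and}\qquad S_j\le C_q\max_i\big\|\mathbf 1_{\{\rho_i>0\}}(1+r_j^{2\beta}/\bar\rho_i^2)^{1/q}\big\|_{L^4(\Omega)}.
\end{equation}
The first bound holds because the $I^*$ have bounded overlap, so that the variable in $S_j$ is at most $C\max_I\eta_I$. For the second, put $\eta_s=\sum_I\eta_I\mathbf 1_{I^*}(s)$. H\"older's inequality and Proposition \ref{key}(c), applied to $\eta^q$, give $\int_{J^i}\eta_s\,dL_s(\lambda)\preceq(\rho_i^2)^{1-1/q}(\rho_i^2+r_j^{2\beta})^{1/q}$.

Integrating in $\tau$ and summing over $j$, we conclude that
\begin{equation}\label{master}
\Dc_\nu(n)\le C\delta+C\sum_{j\ge0}\Big(\delta\wt A_jA_j(0)+\delta^{-1}\wt A_jA_j(2\beta)+\big(A_j(0)+\wt A_jS_j\big)r_j^\alpha\Big).
\end{equation}

\step{Step V. Conclusion for $H\ne\frac12$}
Let $\iota>0$ be small. By \eqref{S}, $S_j\le Cr_j^{-\iota}$. If $H>\frac12$, then $\bar\rho_i^2\ge\ep^{2\beta}$, so also $S_j\le C(1+r_j/\ep)^\iota$.

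By \eqref{A} and $\wt A_j\le C$, the scales $r_j<\ep$ contribute to \eqref{master} at most $C(\delta+\ep^{2\beta}/\delta+\ep^\alpha)$ when $H>\frac12$, and at most $C(\delta+\ep^{2\beta}/\delta+\ep^{\alpha-\iota})$ when $H<\frac12$. Both are $O(\delta)$. The sums below run over the remaining scales, $r_j\ge\ep$.

If $H$ is not critical, \eqref{A} and \eqref{At} give $\sum\wt A_jA_j(0)\le C$. Since $\beta\neq\kappa-\alpha$, they also give
\[
\sum\wt A_jA_j(2\beta)\le C\sum(\ep/r_j)^{2(\kappa-\alpha)}r_j^{2\beta}\le C\ep^{2(\beta\wedge(\kappa-\alpha))}=C\delta^2.
\]
The sum of the last terms in \eqref{master} is bounded by
\[
C\ep^\alpha\sum(\ep/r_j)^{1-2\alpha-\iota}\quad\text{if }H>\tfrac12,\qquad C\ep^{\kappa-\alpha}\sum r_j^{2\alpha-\kappa-\iota}\quad\text{if }H<\tfrac12 .
\]
Both are $O(\delta)$, because $2\alpha<1$ in the first case and $2\alpha>\kappa$ in the second.

If $H$ is critical, then $\delta=\ell_n$ and $A_j(\gamma)\le C\delta r_j^\gamma$. By \eqref{At}, $\sum\wt A_j\le C/\delta$. Splitting at $r_j=\sqrt\ep$ shows that $\sum\wt A_jr_j^\gamma\le C_\gamma\delta$ for each $\gamma>0$. Again \eqref{master} is $O(\delta)$.

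\step{Step VI. The Brownian case}
For $H=\frac12$ we have $\alpha=\beta=\frac12$ and $\delta=\sqrt\ep$. The sums in Step V would lose a logarithm, so we treat the even and odd parts of $f$ separately. We shall use
\begin{equation}\label{small}
\Pb(0<\rho_i^2\le x)\le Cx .
\end{equation}
To see this, let $T_\lambda$ be the first visit to $\lambda$ from time $t_{i-1}$ on. Given $T_\lambda$, the variable $\rho_i^2$ is the modulus of a centered Gaussian with variance $(t_i-T_\lambda)_+$, and $T_\lambda$ has a bounded density near $t_i$.

\smallskip\noindent\emph{Even $f$.} By \eqref{small} and \eqref{S} with $q=8$, we have $S_j\le C$. So the scales $r_j<\ep$ contribute $O(\delta)$, as before. For $r_j\ge\ep$, symmetrizing in $x$ cancels the first order Taylor term in $g_v$, and
\[
\wt A_j\le CA_j(0)\le C(r_j/\ep)^{1/2}\int_\R\big(1\wedge(\ep x/r_j)^2\big)|f|(dx).
\]
Since $\sum_j(r_j/\ep)(1\wedge(\ep x/r_j)^2)\le C|x|$, we get $\sum_{r_j\ge\ep}A_j(0)r_j^{1/2}\le C\delta$. Also $A_j(1)\le C\delta r_j^{1/2}$ by \eqref{A}. Hence \eqref{master} is $O(\delta)$.

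\smallskip\noindent\emph{General $f$.} Write $f=f_{\rm e}+f_{\rm o}$, with $f_{\rm e}$ even and $f_{\rm o}$ odd. Accordingly $Z_n=Z_n^{\rm e}+Z_n^{\rm o}$ and, by parity, $\Sigma=\Sigma_{\rm e}+\Sigma_{\rm o}$. Let $\mathcal R$ be generated by $|B-\lambda|$ and $\mathbf B$. Both $Z_n^{\rm e}$ and $\rho$ are $\mathcal R$-measurable. Given $\mathcal R$, the signs $\epsilon_e$ of the excursions $e$ of $B-\lambda$ contained in one of the $J^i$ are independent and symmetric. Up to the contribution of at most two incomplete excursions, $Z_n^{\rm o}(J^i)$ equals
\[
R_i=\sum_{e\subset J^i}\epsilon_eb_e,\qquad b_e=\ep^{-1/2}\int_{(0,\infty)}l_e(\ep x)f_{\rm o}(dx),
\]
where $l_e$ is the local time of $|e|$.

The local time at $\lambda+y$ gained from $t_{i-1}$ until the next visit to $\lambda$ is dominated by an exponential variable with mean $2|y|$. By Kac's moment formula, the local time at $\lambda+y$ gained by time $t_i$ since the last visit to $\lambda$ has $q$-th moment at most
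\[
q!\,(2|y|)^{q-1}\sup_{t>0}\int_0^ts^{-1/2}|y|(t-s)^{-1/2}ds=C_q|y|^q .
\]
So the incomplete excursions contribute $\preceq\delta$, and can be discarded.

Under the It\^o measure $\mathbf n$ of $|B-\lambda|$ associated with $L_t(\lambda)$, we have $\mathbf n(l(y)^q)=q!2^qy^{q-1}$ and $\mathbf n(l(y)l(y'))=8(y\wedge y')$; see \cite[Chapters XI and XII]{RY}. Hence $\mathbf n(|b|^q)\le C_q\delta^{q-2}$. Since $\int_\R\sin(\xi x)\sin(\xi x')\xi^{-2}d\xi=\pi(x\wedge x')$ for $x,x'>0$, we also have $\mathbf n(bb^T)=\Sigma_{\rm o}$.

Let $V(l)$ and $U(l)$ be the sums of $b_eb_e^T$ and of $|b_e|^4$ over the excursions after $T_\lambda$ with local time index less than $l$. The Rosenthal and Doob inequalities give, for $x\ge\delta^2$,
\[
\sup_{l\le x}|V(l)-l\Sigma_{\rm o}|\preceq\delta\sqrt x,\qquad U(x)\preceq\delta^2x .
\]
Apply this on the events $\{x/2\le\bar\rho_i^2<x\}$, with $x=2^k\delta^2$ and $k\ge1$. For $k\ge2$ these events have probability at most $C(x\wedge x^{-1})$, by \eqref{small}. H\"older's inequality and summation over $k$ give
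\[
V(\rho_i^2)-\bar\rho_i^2\Sigma_{\rm o}\preceq\delta\bar\rho_i,\qquad U(\rho_i^2)\preceq\delta^2\bar\rho_i^2 .
\]

Conditionally on $\mathcal R$, we now replace the $R_i$ one at a time, along the path
\[
R_{i,\tau}=\sqrt\tau\,R_i+\sqrt{1-\tau}\,\bar\rho_i\Sigma_{\rm o}^{1/2}G_i .
\]
The $b_e$ lie in the range of $\Sigma_{\rm o}$. In those directions, the $k$-th derivatives of $h$ smoothed by the Gaussian term are $O((\bar\rho_i\sqrt{1-\tau})^{1-k})$, up to a polynomial weight whose moments are bounded by \eqref{mom}. For a symmetric sign $\epsilon$, the trapezoidal rule gives $|\E\epsilon\varphi(\epsilon)-\E\varphi'(\epsilon)|\le\sup_{[-1,1]}|\varphi'''|$. Applying this to each $\epsilon_e$, we get
\[
\frac d{d\tau}\E[h\mid\mathcal R]\preceq\frac{|V(\rho_i^2)-\bar\rho_i^2\Sigma_{\rm o}|}{\bar\rho_i(1-\tau)^{1/2}}+\frac{U(\rho_i^2)}{\bar\rho_i^3(1-\tau)^{3/2}}\preceq\frac\delta{(1-\tau)^{1/2}}+\frac{\delta^2}{\bar\rho_i(1-\tau)^{3/2}},
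\]
with implicit random factors that do not depend on $\tau$. The integral up to $\tau_*=1-\delta^2/\bar\rho_i^2$ is $\preceq\delta$. Moreover $R_{i,\tau_*}-R_i\preceq\delta$, because $R_i\preceq\bar\rho_i$ by Khintchine's inequality.

Thus $\mathbf Z_n^{\rm o}$ can be replaced by $(\rho_i\Sigma_{\rm o}^{1/2}G_i)_i$ at a cost of $C\delta$. The function $\E_Gh(x+(\rho_i\Sigma_{\rm o}^{1/2}G_i)_i,\rho,b)$ is admissible up to a constant factor. Applying the even case to it completes the proof. \qed

\section{Proof of Theorem \ref{lower}}\label{seclower}
It suffices to consider one component of $f$ and the time $t=t_1$. Write $L=L_t$. The variable $Z(t)$ is centered given $B$, so we look for correlations between $Z_n(t)$ and functionals of $B$. With $c_s=s^{-2H}\E B_sB_t$ and $\varsigma_s^2={\rm Var}(B_t\mid B_s)$,
\[
\Phi_\theta(y):=\E\big[L(y)e^{\ii\theta B_t}\big]=\int_0^tp_{s^{2H}}(y)e^{\ii\theta c_sy-\theta^2\varsigma_s^2/2}ds .
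\]

\smallskip\noindent\emph{Case $H<\frac12$.} We have $|c_s|\le(t/s)^H$ and $H(\kappa+1)<1$. So $\Phi_\theta$ has $\kappa$ bounded continuous derivatives, and Taylor's formula gives
\[
\delta_n^{-1}\E\big[Z_n(t)e^{\ii\theta B_t}\big]\longrightarrow m_\kappa\Phi_\theta^{(\kappa)}(\lambda)/\kappa! .
\]
As $u=t-s\to0$, we have $\varsigma_s^2\sim u^{2H}$ and $c_s-1=O(u^{2H})$. Away from $u=0$, $\varsigma_s$ is bounded below. Rescaling $u$ by $\theta^{-1/H}$ shows that, as $\theta\to\infty$,
\[
\theta^{1/H-\kappa}e^{-\ii\theta\lambda}\Phi_\theta^{(\kappa)}(\lambda)\longrightarrow\tfrac12\ii^\kappa c_H\,p_{t^{2H}}(\lambda)\ne0 .
\]
For large $\theta$, one of the test functions $x\cos\theta b$ and $x\sin\theta b$ therefore gives the lower bound. If $|\lambda|t^{-H}$ exceeds the largest zero of the Hermite polynomial of degree $\kappa$, then $p^{(\kappa)}_{s^{2H}}(\lambda)$ has constant sign for $s\le t$. In that case $\Phi_0^{(\kappa)}(\lambda)\ne0$ and the test function $x$ suffices. For $\kappa=1$ this covers all $\lambda\ne0$.

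\smallskip\noindent\emph{Case $H=\frac12$.} Now $c_s=1$ and $\Phi_\theta$ is Lipschitz. If $\lambda\ne0$, then $\Phi_0'(\lambda)\ne0$. If $\lambda=0$, then ${\rm Im}\,\Phi_1$ has a positive derivative at $0$. We conclude as above, with the test function $x$ or $x\sin b$ respectively.

\smallskip\noindent\emph{Case $H>\frac12$.} By scaling,
\[
\Phi_0(0)-\Phi_0(y)=|y|^{2\alpha}\int_0^{t|y|^{-1/H}}\big(p_{s^{2H}}(0)-p_{s^{2H}}(1)\big)ds,
\]
and the integral over $(0,\infty)$ is finite and positive. For $\lambda=0$ this gives $\delta_n^{-1}\E Z_n(t)\to-c\int|x|^{2\alpha}f(dx)\neq0$.

Let $\lambda\ne0$. We use the identity
\[
2\E\big[L(\lambda)(L(y)-L(\lambda))\big]=\E L(y)^2-\E L(\lambda)^2-\E(L(y)-L(\lambda))^2 .
\]
The function $\E L(y)^2$ is the integral over $(s,s')$ of the density of $(B_s,B_{s'})$ at $(y,y)$. It is thus a mixture, with finite total mass, of functions $e^{-qy^2}$ with $q\ge0$. So it is bounded and its derivative is $O(1/|y|)$, whence $|\E L(y)^2-\E L(\lambda)^2|\le C|y-\lambda|$. Theorem \ref{upper}, applied to the unit masses at $\pm1$ with $h=x^2$, shows that $|y-\lambda|^{-2\alpha}\E(L(y)-L(\lambda))^2$ is bounded and has a positive limit as $y\to\lambda$. Since $2\alpha<1$, dominated convergence gives
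\[
\delta_n^{-1}\E[Z_n(t)L(\lambda)]\longrightarrow-c\int_\R|x|^{2\alpha}f(dx)\ne0 .
\]
Finally, split $h=x\rho_1^2$ with a smooth cutoff at $|z|=R$. The inner part is $CR^2$-Lipschitz, and the gradient of the outer part is at most $C|z|^3/R$. For large $n$ we obtain
\[
c\delta_n\le CR^2\Dc_0(n)+CR^{-1}\Dc_3(n)\le CR^2\Dc_0(n)+CR^{-1}\delta_n .
\]
Choosing $R$ large finishes the proof. \qed

\section{Technical lemmas}\label{tech}
This section proves Proposition \ref{key}. Fix $J$ and $y$, and write $L=L_J(y)$. Choose $\beta'\in(\beta,1)$ and consider the probability densities
\[
w_j(x)=\beta'r_j^{2\beta'}(r_j+|x|)^{-1-2\beta'}.
\]
They satisfy $w_{j+1}\asymp w_j$ and, for $l\le j$,
\begin{equation}\label{w}
w_l(x+x')\le w_l(x)(1+|x'|/r_l)^3,\qquad w_l\le(r_l/r_j)^{2\beta'}w_j,\qquad p_{v_l-v_j}*w_j\le Cw_l,
\end{equation}
where convolution with $p_0$ is the identity. Set
\[
\mu_l(ds)=\mathbf 1_{J_l}(s)w_l(B_s^l-y)ds,\qquad\Lambda_l=r_l^{2\beta}+\mu_l(J),\qquad L_l=\int_{J_l}p_{v_l}(B_s^l-y)ds,
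\]
with $\mu_l=0$ for $l\le0$. By \eqref{condL}, $L_l\to L$ in $L^1$.

The first lemma bounds the effect of revealing one band.

\begin{Lemma}\label{one}
Let $l\ge0$ and let $U_s\preceq r_l^{-1}$ for $s\in J_{l+1}$. For $s\in J_l$, suppose that $U_s$ is determined by $\G_l$ and the noise in $\{|x-s|\le2a_l\}$, and that
\[
\E[|U_s|^q\mid\G_l]^{1/q}\le C_q\,w_l(B_s^l-y)D_s\quad\text{for all }q,
\]
where $D_s$ is $\G_l$-measurable. Then
\[
\int_{J_{l+1}}U_s\,ds-\int_{J_l}\E[U_s\mid\G_l]\,ds\preceq r_l^\beta\Big(r_l^{2\beta}+\int D_s^2\,\mu_l(ds)\Big)^{1/2}.
\]
\end{Lemma}
\begin{proof}
The set $J_{l+1}\setminus J_l$ contributes $\preceq a_l/r_l=r_l^{2\alpha}\le Cr_l^{2\beta}$. Cut $J_l$ into intervals $I$ along the grid $a_l\mathbb Z$. The variables $\int_I(U_s-\E[U_s\mid\G_l])ds$ split into five families, each of which is centered and independent given $\G_l$. By the Marcinkiewicz--Zygmund and Minkowski inequalities, the conditional $L^q$ norm of their sum is at most
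\[
C_q\Big(\sum_I\Big(\int_ID_s\,\mu_l(ds)\Big)^2\Big)^{1/2}.
\]
We conclude by the Cauchy--Schwarz inequality, since $\mu_l(I)\le Ca_l/r_l\le Cr_l^{2\beta}$.
\end{proof}

\begin{Lemma}\label{comp}
For $j\ge0$ we have $\sqrt{L_j}-\sqrt L\preceq r_j^\beta$ and $\sqrt{\Lambda_j}-\sqrt L\preceq r_j^\beta$.
\end{Lemma}
\begin{proof}
The function $\psi=w_j-p_{v_j}$ is even, has integral zero, and satisfies $|\psi|\le Cw_j$. For $0\le l\le j$ put $\psi_l=p_{v_l-v_j}*\psi$. We claim that
\begin{equation}\label{psi}
|\psi_l|\le C(r_j/r_l)^{2\beta'}w_l .
\end{equation}
For $l<j$, let $V=v_l-v_j\asymp r_l^2$ and write
\[
\psi_l(z)=\frac12\int_\R\psi(x)\big(p_V(z+x)+p_V(z-x)-2p_V(z)\big)dx .
\]
On $|x|\le r_l$ the bracket is at most $Cx^2r_l^{-2}w_l(z)$ in absolute value. On $|x|>r_l$ we have $w_j(x)\le C(r_j/r_l)^{2\beta'}w_l(x)$. Integrating these bounds gives \eqref{psi}.

Next we show that
\begin{equation}\label{mono}
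\Lambda_l\preceq(r_l/r_j)^{2\beta'}\Lambda_j .
\end{equation}
By \eqref{w}, $(r_l/r_j)^{2\beta'}\mu_j(J)\ge\int(1+|B_s^j-B_s^l|/r_l)^{-3}\mu_l(ds)$. If $J_l$ has positive length, Jensen's inequality therefore gives
\[
\Big(\frac{\mu_l(J)}{(r_l/r_j)^{2\beta'}\mu_j(J)}\Big)^q\le\frac1{\mu_l(J)}\int\big(1+|B_s^j-B_s^l|/r_l\big)^{3q}\mu_l(ds).
\]
The right-hand side has bounded expectation given $\G_l$. This proves \eqref{mono}.

Let $\Delta_l=\int_{J_l}\psi_l(B_s^l-y)ds$, so that $\Delta_0=0$ and $\Delta_j=\mu_j(J)-L_j$. Lemma \ref{one} with $D=1$, together with \eqref{psi} and \eqref{mono}, gives
\[
\Delta_{l+1}-\Delta_l\preceq(r_j/r_l)^{2\beta'}r_l^\beta\sqrt{\Lambda_l}\preceq(r_j/r_l)^{\beta'-\beta}r_j^\beta\sqrt{\Lambda_j}.
\]
Summing over $l$, we get $\Lambda_j-L_j\preceq r_j^\beta\sqrt{\Lambda_j}$, and hence $\sqrt{\Lambda_j}-\sqrt{L_j}\preceq r_j^\beta$. Lemma \ref{one} also gives
\[
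L_{j+1}-L_j\preceq r_j^\beta\sqrt{\Lambda_j}\preceq r_j^\beta\big(\sqrt{L_j}+r_j^\beta\big).
\]
By \eqref{sqrt}, $\sqrt{L_{j+1}}-\sqrt{L_j}\preceq r_j^\beta$. Summing this from $j$ to infinity proves both assertions.
\end{proof}

The next lemma allows random weights that come from a single band. Put $\mu_\infty(ds)=\mathbf 1_J(s)\,dL_s(y)$.

\begin{Lemma}\label{weights}
Let $0\le l\le\infty$ and let $i<l$ be an integer. Let $\eta_s\ge0$ be a function of the noise in band $i$, with $\eta_s\preceq1$, which is independent of $\G_i$ when $s\in J_i$. If $l=\infty$, assume that $\eta$ is a step process with deterministic steps. Then $\int\eta\,d\mu_l\preceq L+r_i^{2\beta}$.
\end{Lemma}
\begin{proof}
Fix $q$. For finite $k$ with $i<k\le l$, the process $\eta$ is $\G_k$-measurable. By \eqref{w} and \eqref{condL}, $\E[\mu_l(ds)\mid\G_k]\le C\mu_k(ds)$ on $J_k$. Taking $k=i+1$, then conditioning on $\G_i$ and using \eqref{w} again, we obtain
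\[
\E\Big[\int_{J_i}\eta^qd\mu_l\Bigm|\G_i\Big]\le C_q\,\mu_i(J).
\]
The integral of $\eta^q$ over $J_k\setminus J_{k-1}$ has expectation at most $C_qa_k/r_k$, and it vanishes for $k\le0$. These expectations, summed over $k>i$, give at most $C_qr_i^{2\beta}$. Hence $\int\eta^qd\mu_l\le\zeta\Lambda_i$ with $\E\zeta\le C_q$. By H\"older's inequality,
\[
\int\eta\,d\mu_l\le\zeta^{1/q}\Lambda_i^{1/q}\mu_l(J)^{1-1/q}.
\]
By Lemma \ref{comp}, both $\Lambda_i$ and $\mu_l(J)$ are $\preceq L+r_i^{2\beta}$. So the ratio $\int\eta\,d\mu_l/(L+r_i^{2\beta})$ has bounded moments of every order below $q$, and $q$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Part (c) is Lemma \ref{weights} with $l=\infty$. We now prove (b). Let $\bar\vartheta=\int p_v(x-y')\E\vartheta(x+N_{\sigma,u})dx$ and
\[
\varphi_s=p_v(B_s^\sigma-y')\vartheta(B^\sigma_{s+u})-\bar\vartheta\,p_{v_j}(B_s^j-y),\qquad\Delta=\int_{J_j}\varphi_s\,ds .
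\]
By Lemma \ref{comp} and \eqref{sqrt}, it suffices to prove that $\Delta\preceq r_j^\beta(\sqrt L+r_j^\beta)$.

\smallskip\noindent\emph{The increments of the coarse part.} For $i<j$ and $0\le l\le j$, put
\[
\eta_s^i=\frac{|X^i_{s+u}-X_s^i|}{r_j(r_j/r_i)^{2\alpha}},\qquad D_s^l=1+\sum_{i<l}(r_l/r_i)^{2\alpha}\eta_s^i .
\]
The denominator equals $r_ia_j/a_i$, so $\eta_s^i\preceq1$ by the smoothness of $k_0$. Moreover $|B^l_{s+u}-B_s^l|\le r_j(r_j/r_l)^{2\alpha}D_s^l$. By the triangle inequality in $L^2(\mu_l)$ and Lemmas \ref{comp} and \ref{weights},
\begin{equation}\label{D}
\Big(\int(D_s^l)^2\mu_l(ds)\Big)^{1/2}\preceq\sum_{i\le l}(r_l/r_i)^{2\alpha}\big(\sqrt L+r_i^\beta\big)\le C\big(\sqrt L+r_l^\beta\big).
\end{equation}

\smallskip\noindent\emph{Conditional expectations.} Let $\theta=1\wedge2\alpha$, so that $\theta>\beta$. We claim that, for $0\le l\le j$ and $s\in J_l$,
\begin{equation}\label{cond}
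|\E[\varphi_s\mid\G_l]|\le C(r_j/r_l)^\theta\,w_l(B_s^l-y)D_s^l .
\end{equation}
For $l=j$ this follows from \eqref{w}, which also bounds all conditional moments of $\varphi_s$. Let $l<j$, and write $z=B_s^l$ and $\omega=B^l_{s+u}-B_s^l$. The variables $U=B_s^\sigma-B_s^l$ and $U'=B^\sigma_{s+u}-B^l_{s+u}$ are independent of $\G_l$. They have the same variance $V=v_l-v_\sigma\asymp r_l^2$, and $\E(U'-U)^2\le r_j^2$. So $U'-U=-bU+N'$, where $N'$ is independent of $U$ and
\[
0\le b=\frac{\E(U'-U)^2}{2V}\le C(r_j/r_l)^2 .
\]
The first term of $\varphi_s$ therefore has conditional expectation
\[
\int_\R p_v(x-y')p_V(x-z)\,\E_{N'}\vartheta\big(x+\omega-b(x-z)+N'\big)dx .
\]
The variable $\omega-bU+N'$ has the law of $N_{\sigma,u}$. Hence the last factor differs from $\E\vartheta(x+N_{\sigma,u})$ by at most
\[
r_j^{-1}\big(|\omega|+b|x-z|+\E|\omega|+b\E|U|\big)\le C(r_j/r_l)^\theta D_s^l\,(1+|x-z|/r_l).
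\]
By \eqref{w} and the mean value theorem,
\begin{align*}
\int_\R p_v(x-y')p_V(x-z)(1+|x-z|/r_l)dx&\le Cw_l(z-y),\\
\int_\R p_v(x-y')\,|p_V(x-z)-p_{v_l}(y-z)|\,dx&\le C(r_j/r_l)w_l(z-y).
\end{align*}
Since $\E[p_{v_j}(B_s^j-y)\mid\G_l]=p_{v_l}(z-y)$, these three bounds prove \eqref{cond}.

\smallskip\noindent\emph{Summation from a random scale.} Let $\Delta_l=\int_{J_l}\E[\varphi_s\mid\G_l]ds$ for $0\le l\le j$, and let $\Delta_{j+1}=\Delta$. The variable $\E[\varphi_s\mid\G_l]$ is a function of $(B_s^l,B^l_{s+u})$, and $D_s^{l+1}\le D_s^l+\eta_s^l$. So Lemma \ref{one} applies with $D=D^l$; for $l=j$ we extend $\varphi$ by zero outside $J_j$. Together with \eqref{cond} and \eqref{D}, it provides variables $\zeta_l\preceq1$ such that, for $0\le l\le j$,
\[
|\Delta_{l+1}-\Delta_l|\le\zeta_l(r_j/r_l)^\theta r_l^\beta\big(\sqrt L+r_l^\beta\big),\qquad|\Delta_l|\le\zeta_l(r_j/r_l)^\theta\big(\sqrt L+r_l^\beta\big)^2 .
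\]
Let $l_*$ be the largest $l\in\{0,\dots,j\}$ with $r_l^\beta\ge\sqrt L$, and let $l_*=0$ if there is none. For $l\ge l_*$ we have $r_l^\beta\le C(\sqrt L+r_j^\beta)$. Moreover, either $l_*=0$ and $\Delta_{l_*}=0$, or $\sqrt L\le r_{l_*}^\beta$. Summing the increments from $l_*$ on gives
\[
|\Delta|\le Cr_j^\beta\big(\sqrt L+r_j^\beta\big)\sum_{l=0}^j(r_j/r_l)^{\theta-\beta}\zeta_l .
\]
The last sum is $\preceq1$, which proves (b).

It remains to prove (a). Let $j$ be the largest index with $a_j\ge|J|$. Then $L_j=0$, and Lemma \ref{comp} gives $\sqrt L\preceq|J|^{H\beta}$. This also proves the second bound when $|y-y'|\ge r_0$. Otherwise choose $j$ with $r_{j+1}<|y-y'|\le r_j$, and apply (b) with $\vartheta=1$, $\sigma=j$ and $v=v_j$. By \eqref{sqrt},
\[
\Big(\int_{J_j}p_{v_j}(B_s^j-y')ds\Big)^{1/2}-\sqrt{L_J(y)}\preceq r_j^\beta .
\]
Lemma \ref{comp} at the level $y'$ completes the proof.
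\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} E. Bolthausen, Exact convergence rates in some martingale central limit theorems, \emph{Ann. Probab.} 10 (1982).
\bibitem{Ch} S. Chatterjee, A new method of normal approximation, \emph{Ann. Probab.} 36 (2008).
\bibitem{CM} R. Cioczek-Georges and B. B. Mandelbrot, Alternative micropulses and fractional Brownian motion, \emph{Stochastic Process. Appl.} 64 (1996).
\bibitem{CCFR} E. Cs\'aki, M. Cs\"org\H{o}, A. F\"oldes and P. R\'ev\'esz, Strong approximation of additive functionals, \emph{J. Theoret. Probab.} 5 (1992).
\bibitem{Ho} M. Hong, Exact convergence rates to derivatives of local time for some self-similar Gaussian processes, arXiv:2407.05514.
\bibitem{HLX} M. Hong, H. Liu and F. Xu, Limit theorems for additive functionals of some self-similar Gaussian processes, arXiv:2305.13146.
\bibitem{HNX} Y. Hu, D. Nualart and F. Xu, Central limit theorem for an additive functional of the fractional Brownian motion, \emph{Ann. Probab.} 42 (2014).
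\bibitem{JNNP} A. Jaramillo, I. Nourdin, D. Nualart and G. Peccati, Limit theorems for additive functionals of the fractional Brownian motion, \emph{Ann. Probab.} 51 (2023); arXiv:2107.14294.
\bibitem{JNP} A. Jaramillo, I. Nourdin and G. Peccati, Approximation of fractional local times: zero energy and derivatives, \emph{Ann. Appl. Probab.} 31 (2021); arXiv:1903.08683.
\bibitem{Je} P. Jeganathan, Limit laws for the local times of fractional Brownian and stable motions, working paper (2006).
\bibitem{Ka} J.-P. Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).
\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati, Quantitative stable limit theorems on the Wiener space, \emph{Ann. Probab.} 44 (2016).
\bibitem{NX} D. Nualart and F. Xu, Central limit theorem for an additive functional of the fractional Brownian motion II, \emph{Electron. Commun. Probab.} 18 (2013), no. 74.
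\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, in \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III (1977).
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\end{thebibliography}
\end{document}
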